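# The space of ending laminations on a non-orientable surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the space of ending laminations on the non-orientable surface of genus $g$ with $p$ boundary components. We prove that it is $(g+p-5)$–connected and locally $(g+p-5)$–connected, and that it is not $(g+p-4)$–connected. For closed surfaces of even genus $g\geq 4$, we deduce that it is homeomorphic to no Nöbeling space. The conjecture of Hensel and Przytycki therefore fails when extended to non-orientable surfaces. The main tool is a general position theorem for measured laminations, proved by a Baire category argument.

---

Let $S$ be a compact connected surface of negative Euler characteristic. Zhu and Bonahon [21, 1] set out to develop a theory of geodesic laminations without transverse measures, with ending laminations as the motivating example. They worked with the Hausdorff topology, which is totally disconnected. Ending laminations also carry a coarser and much richer topology, which is the subject of this article.

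An *ending lamination* is a minimal geodesic lamination in the interior of $S$ which crosses every simple closed geodesic of the interior. The set $\mathcal{EL}(S)$ of ending laminations is a quotient of a subset of the sphere $\mathcal{PML}(S)$ of projective measured laminations, and we give it the quotient topology.

When $S$ is orientable, $\mathcal{EL}(S)$ is the Gromov boundary of the curve complex [14]. Gabai [7, 8] proved that it is $(n-1)$–connected and locally $(n-1)$–connected, where $\dim\mathcal{PML}(S)=2n+1$. Hensel and Przytycki [11] conjectured that it is always a *Nöbeling space*, namely the set of points of some $\mathbb R^{2n+1}$ with at most $n$ rational coordinates. Bestvina and Bromberg had asked the same question (see [8]). The conjecture was proved for the 5–times-punctured sphere in [11], and for all punctured spheres in [8]. See [10] for a recent upper bound on the dimension.

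We consider the non-orientable surface $N_{g,p}$, a connected sum of $g$ projective planes with $p$ open discs removed. Here the ending laminations are scarce. Laminations with a one-sided closed leaf form an open subset of full measure in $\mathcal{PML}(N_{g,p})$ [4]; its complement is studied in [6, 13]. The only related result known to us is Szepietowski's theorem [20] that the curve complex of $N_{1,3}$ is quasi-isometric to a tree. We determine the exact connectivity of $\mathcal{EL}(N_{g,p})$ for every $g$ and $p$.

**Theorem 1.** *Let $k=g+p-4\geq0$. The space $\mathcal{EL}(N_{g,p})$ is non-empty, $(k-1)$–connected and locally $(k-1)$–connected. It is not $k$–connected.*

**Corollary 2.** *The space $\mathcal{EL}(N_{g,p})$ is empty if $g+p=3$, is disconnected if $g+p=4$, and is path connected and locally path connected if $g+p\geq5$. Its homotopy type determines $g+p$.*

These are the connectivity properties of the $k$–dimensional Nöbeling space. Nevertheless:

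**Theorem 3.** *Let $N_g$ be the closed non-orientable surface of even genus $g\geq4$. Then $\mathcal{EL}(N_g)$ has dimension at least $g-3$, although it is not $(g-4)$–connected. In particular, it is not homeomorphic to any Nöbeling space.*

For instance, $\mathcal{EL}(N_4)$ is neither connected nor totally disconnected. To our knowledge, these are the first non-empty ending lamination spaces shown not to be Nöbeling spaces. We do not settle the original conjecture, which concerns orientable surfaces, and we do not decide whether Theorem 3 holds in odd genus.

The main technical result applies to every surface. Let $d(S)$ be the dimension of the space $\mathcal{ML}(S)$ of measured laminations, let $m(S)$ be the largest number of components of a multicurve, and set
$$k(S)=d(S)-m(S)-1 .$$
This is the largest dimension of a polyhedron in $\mathcal{PML}(S)$ which can be pushed off all weighted multicurves by general position. We show that it can be pushed off much larger sets.

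Call a set $W$ of minimal laminations *admissible* if it is closed under taking limits and under taking boundaries of supporting subsurfaces; precise definitions are in Section 2. Let $U(W)\subset\mathcal{ML}(S)$ consist of the measured laminations with at least one component outside $W$.

**Proposition 4.** *Let $S$ be connected, and let $W'\subset W$ be admissible sets containing the same ending laminations. Then the pair $\bigl(U(W'),U(W)\bigr)$ is $k(S)$–connected.*

For orientable surfaces, this leads to a short new proof of Gabai's connectivity theorem. Two ideas come from [7, 8]. One is to push a map off the laminations disjoint from a curve by changing the weight of that curve. The other is to obtain maps to $\mathcal{EL}(S)$ as limits of maps to $\mathcal{PML}(S)$. Our limiting process is modelled on Michael's selection theorem [17]. Branched covers were used to find connected sets of ending laminations by Leininger and Schleimer [15].

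## 1. Geodesic laminations and measured laminations

We refer to [2, 3, 19] for background. In Sections 1–4, the compact surface $S$ may be disconnected. It carries a hyperbolic metric with geodesic boundary.

All laminations are contained in the interior of $S$. They form a compact space for the Hausdorff topology [1, Section 3]. We write $\widehat\lambda$ for the lift of $\lambda$ to the projective tangent bundle $PT(S)$; Hausdorff convergence in $S$ and in $PT(S)$ are equivalent. A *curve* is a simple closed geodesic in the interior of $S$, one-sided or two-sided.

Every lamination consists of finitely many minimal sublaminations and of finitely many isolated leaves, each end of which spirals along one of them. Two laminations *cross* if they meet transversely. Hausdorff limits of pairs which do not cross do not cross. If a minimal lamination $\mu$ does not cross a lamination $\Lambda$, then either $\mu\subset\Lambda$ or $\mu\cap\Lambda=\varnothing$.

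**Supporting subsurfaces.** Let $\mu$ be a minimal lamination which is not a curve. It lies in a connected open subsurface $S_\mu$ of the interior of $S$, whose frontier there is a possibly empty multicurve $\partial\mu$, such that each component of $S_\mu-\mu$ is an ideal polygon or a crown [3, Section 4], [2, Section 4.2]. The closed boundary of a crown either is a component of $\partial S$, or wraps once or twice around a component of $\partial\mu$.

A geodesic which enters a crown transversely through its closed boundary hits $\mu$ or converges to a spike. More generally, every complete geodesic which meets $S_\mu$ either meets $\mu$ or has an end in a spike. Therefore:

$$\text{every lamination disjoint from $\mu$ is disjoint from $S_\mu$.}\tag{1}$$

We say that $\mu$ *fills* if $\partial\mu=\varnothing$. A curve never fills. When $S$ is connected, the minimal laminations which fill are the ending laminations.

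**Measured laminations.** The space $\mathcal{ML}(S)$ includes $0$. The support of a measured lamination is a disjoint union of minimal laminations, its *components*. Every minimal lamination supports a measure. If $x_i\to x$ in $\mathcal{ML}(S)$, every Hausdorff limit of the supports of the $x_i$ contains the support of $x$.

Dehn–Thurston coordinates (see [19], and [18] for non-orientable surfaces) identify $\mathcal{ML}(S)$ with $\mathbb R^{d(S)}$. Here $d(S)=3|\chi(S)|-p$, where $p$ is the number of boundary components.

Let $S_\alpha$ be obtained by cutting $S$ along a curve $\alpha$. Set $e=2$ if $\alpha$ is two-sided and $e=1$ if it is one-sided. The coordinates of a pants decomposition containing $\alpha$ give a homeomorphism
$$\mathcal{ML}(S)\cong\mathcal{ML}(S_\alpha)\times\mathbb R\times\mathbb R^{e-1}\tag{2}$$
which sends $y+t\alpha$ to $(y,t,0)$, for $y\in\mathcal{ML}(S_\alpha)$ and $t\geq0$. Since $m(S_\alpha)\leq m(S)-1$, we obtain
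$$k(S_\alpha)\geq k(S)-e+1.\tag{3}$$

A maximal multicurve cuts $S$ into pairs of pants. If it has $a$ one-sided and $b$ two-sided components, then $a+2b=d(S)$. On $N_{g,p}$ the largest value of $a$ is $g$, so that
$$d(N_{g,p})=3g+2p-6,\qquad m(N_{g,p})=2g+p-3,\qquad k(N_{g,p})=g+p-4 .$$

**Ending laminations.** Suppose that $S$ is connected. Intersection numbers with a sufficiently large finite set $A$ of closed geodesics embed $\mathcal{ML}(S)$ in $\mathbb R^A$. We identify $\mathcal{PML}(S)$ with the subset where the coordinates add up to $1$. It is a topological sphere, and hence a retract of a neighborhood in $\mathbb R^A$. For $\lambda\in\mathcal{EL}(S)$, the points of $\mathcal{PML}(S)$ with support $\lambda$ form a compact convex set $C_\lambda\subset\mathbb R^A$.

**Proposition 5.** *The space $\mathcal{EL}(S)$ is separable and completely metrizable. If $\lambda_i\to\lambda$ in $\mathcal{EL}(S)$ and $x_i\in C_{\lambda_i}$, every limit point of the $x_i$ is in $C_\lambda$. The projection $\bigcup_\lambda C_\lambda\to\mathcal{EL}(S)$ is a closed map.*

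*Proof.* For orientable surfaces, see [8, Section 1] and [14]. Otherwise, let $\widetilde S$ be the orientation cover. Lifting embeds $\mathcal{PML}(S)$ in $\mathcal{PML}(\widetilde S)$. A measured lamination is supported on an ending lamination if and only if its complementary regions are ideal polygons and crowns around $\partial S$, hence if and only if its lift is.

The projection for $S$ is therefore the restriction of the projection for $\widetilde S$ to a closed subset. This restriction is closed, so it identifies $\mathcal{EL}(S)$ with a closed subspace of $\mathcal{EL}(\widetilde S)$. All three statements follow. ∎

## 2. The space of minimal laminations

Let $\mathcal M(S)$ be the set of minimal laminations, curves included. For an open subset $V$ of $PT(S)$, set
$$O_V=\{\mu\in\mathcal M(S);\ \widehat\mu\cap V\neq\varnothing\}.$$
By minimality, $\mu\in O_V$ exactly when $\widehat\mu$ is contained in the saturation of $V$ by lifted geodesics. The sets $O_V$ are consequently stable under finite intersections and arbitrary unions, and they form a topology on $\mathcal M(S)$.

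A countable basis of neighborhoods of $\mu$ is obtained by taking for $V$ the $\frac1j$–neighborhoods of $\widehat\mu$. Points are closed. A sequence $\mu_i$ converges to $\mu$ exactly when every Hausdorff limit of a subsequence contains $\mu$. Limits need not be unique, but the Baire property holds.

**Lemma 6.** *Let $X\neq\varnothing$ be the intersection of a closed subset and an open subset of $\mathcal M(S)$. If $X$ is covered by countably many closed sets $W_1,W_2,\dots$, one of them contains a non-empty relatively open subset of $X$.*

*Proof.* Write $X=W\cap O_{V_0}$ with $W$ closed, and suppose that the conclusion fails. We construct open sets $V_j\subset PT(S)$, for $j\geq 1$, such that:

1. $\overline V_j\subset V_{j-1}$ and $W\cap O_{V_j}\neq\varnothing$;
2. no element of $W_j$ has a lift meeting $\overline V_j$;
3. every lifted geodesic through a point of $\overline V_j$ spends time at least $j$ in $V_{j-1}$.

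Given $V_{j-1}$, our assumption provides $\mu_j\in W\cap O_{V_{j-1}}$ outside $W_j$. Pick $v_j\in\widehat\mu_j\cap V_{j-1}$. The leaf through $v_j$ spends infinite time in $V_{j-1}$. Since $W_j$ is closed, $v_j$ is at positive distance from the union of the lifts of its elements. A small ball around $v_j$ can be taken for $V_j$.

After passing to a subsequence, $\mu_j$ has a Hausdorff limit $\Lambda$, and $v_j$ converges to some $v\in\widehat\Lambda\cap\bigcap_j\overline V_j$. By (3) and the nesting, the leaf through $v$ spends infinite time in each $V_j$. Its ends accumulate on at most two minimal sublaminations of $\Lambda$, so one of these, say $\nu$, has a lift meeting every $\overline V_j$. Then $\nu\in X$, but $\nu$ is in no $W_j$ by (2). This is a contradiction. ∎

**Lemma 7.** *Let $\alpha_i$ be a component of $\partial\mu_i$, and suppose that the curves $\alpha_i$ are distinct. If $\alpha_i\to\nu$ in $\mathcal M(S)$, then $\mu_i\to\nu$.*

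*Proof.* Otherwise we can pass to a subsequence along which $\alpha_i$ and $\mu_i$ have Hausdorff limits $\Lambda\supset\nu$ and $\Lambda'\not\supset\nu$. These limits do not cross, so $\nu$ is disjoint from $\Lambda'$. Let $3\varepsilon$ be the distance between $\nu$ and $\Lambda'$ in $S$.

Fix $\ell>0$. The length of $\alpha_i$ tends to infinity. For large $i$, the curve $\alpha_i$ therefore contains an embedded arc of length $\ell$ which closely follows a leaf of $\nu$, and which is at distance more than $\varepsilon$ from $\mu_i$.

From this arc, draw the perpendicular segments of length $\varepsilon$ into an adjacent crown of $S_{\mu_i}-\mu_i$. They stay in the crown, and perpendiculars to the closed boundary of a crown are disjoint. They sweep out an area of at least $\ell\varepsilon$, which is impossible for large $\ell$. ∎

A set $W\subset\mathcal M(S)$ is *admissible* if it is closed and if it contains the components of $\partial\mu$ whenever it contains $\mu$. Finite unions and arbitrary intersections of admissible sets are admissible.

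For any $W$, let $W^+$ be obtained by adding to $W$ the components of $\partial\mu$ for all $\mu\in W$. Lemma 7 shows that *$W^+$ is admissible when $W$ is closed*. Indeed, a convergent sequence of added curves has a subsequence which is either constant or injective, and in the second case its limits are in $W$.

Let $K(W)\subset\mathcal{ML}(S)$ consist of the measured laminations all of whose components are in $W$. It contains $0$, and its complement is $U(W)$. If $W$ is closed then $K(W)$ is closed, because each component of a limit of the $x_i$ is a limit in $\mathcal M(S)$ of components of the $x_i$.

When $W$ is admissible, we call $U(W)$ an *admissible open set*. We use the same name and notation for its image in $\mathcal{PML}(S)$. The set $U(W)$ determines $W$, and any union of admissible open sets is admissible.

**Lemma 8.** *Let $S$ be connected, and let $G\subset\mathcal{PML}(S)$ be an open set containing $C_\lambda$. There is an admissible open set $U$ with $C_\lambda\subset U\subset G$.*

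*Proof.* Let $W$ be the closure of the set of components of the points of $\mathcal{PML}(S)-G$. Then $U(W^+)\subset G$, and it suffices to show that $\lambda\notin W$.

If $\lambda\in W$, there are points $x_i\notin G$ which converge to some $x\notin G$, and whose supports converge to a lamination $\Lambda\supset\lambda$. The support of $x$ is contained in $\Lambda$. By (1), $\lambda$ is the only minimal sublamination of $\Lambda$. Thus $x\in C_\lambda\subset G$, a contradiction. ∎

## 3. Shrinking an admissible set

An admissible set can be very complicated. We show that a simple piece can always be removed from it.

**Proposition 9.** *Let $W'\subsetneq W$ be admissible, and suppose that no element of $W-W'$ fills. There is an admissible set $W''$, with $W'\subset W''\subsetneq W$, which satisfies one of the following.*

*(a) $W-W''$ consists of a single curve $\alpha$.*

*(b) There is a curve $\beta\in W''$ which is crossed by no element of $K(W)-K(W'')$.*

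*Proof.* Let $W_0$ be the closure of the set of elements of $W-W'$ which are not curves. The set $W_1=W'\cup W_0^+$ is admissible. It is contained in $W$, and it contains every element of $W$ which is not a curve.

Suppose first that $W_1\neq W$. Then $W-W_1$ is a countable set of curves, and is open in $W$. By Lemma 6, one of these curves $\alpha$ is isolated in $W$. The set $W''=W-\{\alpha\}$ is closed and contains $W_1$, so it is admissible. This is Case (a).

From now on, assume that $W=W'\cup W_0^+$. Then $X=W_0-W'$ is not empty.

Call *region* a component of the complement of a possibly empty multicurve in the interior of $S$. There are countably many regions. The set $\mathcal M(Y)$ of minimal laminations contained in a region $Y$ is closed, by compactness of the space of laminations in the interior of the cut surface.

By Lemma 6, some $\mathcal M(Y)$ contains a non-empty open subset $O$ of $X$. Choose $Y$ minimal for inclusion with this property. Then some $\lambda\in O$ satisfies $S_\lambda=Y$. Otherwise $O$ would be covered by single curves and by the sets $\mathcal M(Y')$ with $Y'\subsetneq Y$, and one of these would contain a non-empty open subset of $X$. A single curve is excluded because the other laminations are dense in $W_0$, and $\mathcal M(Y')$ is excluded by the minimality of $Y$.

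Since $\lambda\notin W'$, it does not fill. Let $\beta$ be a component of $\partial\lambda$. Note that $\beta\in W$.

*Claim 1. There is an open neighborhood $O_1$ of $\lambda$ such that $W\cap O_1\subset\mathcal M(Y)-W'$.*

If not, there is a sequence $\nu_i\to\lambda$ in $W$ with $\nu_i\notin\mathcal M(Y)-W'$. For large $i$, the lamination $\nu_i$ is not in the closed set $W'$. It is not in $W_0$ either, since it would then be in $O$. Hence $\nu_i$ is a component of $\partial\mu_i$ for some $\mu_i\in W_0$.

As $\lambda$ is not a curve, we may assume that the $\nu_i$ are distinct. By Lemma 7, $\mu_i\to\lambda$, so that $\mu_i\in O\subset\mathcal M(Y)$ for large $i$. By (1), the multicurve $\partial\lambda$ is then disjoint from $S_{\mu_i}$. Consequently, $\nu_i$ either lies in $Y$ or is one of the finitely many components of $\partial\lambda$. This contradiction proves the claim.

*Claim 2. There is an open neighborhood $O_2\subset O_1$ of $\lambda$ such that every minimal lamination which crosses $\beta$, and which is disjoint from some element of $O_2$, belongs to $O_1$.*

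If not, there are $\mu_i\to\lambda$ and $\nu_i\notin O_1$ such that $\nu_i$ crosses $\beta$ and is disjoint from $\mu_i$. Pass to a subsequence along which $\nu_i$ has a Hausdorff limit. This limit neither crosses nor contains $\lambda$, so it is disjoint from $\lambda$. Then $\nu_i$ is disjoint from $\lambda$ for large $i$, and (1) prevents it from crossing $\beta$. This proves the claim.

Set $W''=(W-O_2)^+$. This admissible set lies between $W'$ and $W$, and it does not contain $\lambda$. It contains $\beta$ by Claim 1, since $\beta\notin\mathcal M(Y)$.

Any $x\in K(W)-K(W'')$ has a component $\mu\in W\cap O_2$. This component lies in $Y$, so it does not cross $\beta$. Another component of $x$ crossing $\beta$ would be in $W\cap O_1$ by Claim 2, and hence in $\mathcal M(Y)$ by Claim 1, which is absurd. This is Case (b). ∎

## 4. General position

A pair $(X,B)$ is *$k$–connected* if every map $(D^j,\partial D^j)\to(X,B)$ with $0\leq j\leq k$ is homotopic, relative to $\partial D^j$, to a map into $B$. Every pair is $(-1)$–connected. We use two standard facts about open subsets of Euclidean spaces.

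* If $X=B\cup N$ and $(N,N\cap B)$ is $k$–connected, then $(X,B)$ is $k$–connected.
* If $(X,B)$ is $k$–connected and $(X',B')$ is $k'$–connected, then their product $(X\times X',\,B\times X'\cup X\times B')$ is $(k+k'+1)$–connected.

For the purposes of induction, we prove Proposition 4 together with a version for disconnected surfaces.

**Proposition 10.** *Let $W'\subset W$ be admissible. Suppose either that no element of $W$ fills, or that $S$ is connected and no element of $W-W'$ fills. Then $\bigl(U(W'),U(W)\bigr)$ is $k(S)$–connected.*

*Proof.* We argue by induction on $d(S)$. If $d(S)=0$ there is nothing to prove.

Consider the admissible sets $V$ with $W'\subset V\subset W$ such that $\bigl(U(V),U(W)\bigr)$ is $k(S)$–connected. The set $W$ is one of them. The intersection of a chain of such sets is another, since a disc in $\bigcup U(V)$ lies in a single $U(V)$. By Zorn's lemma there is a minimal such set $V$.

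Suppose that $V\neq W'$, and apply Proposition 9 to obtain $V''$ with $W'\subset V''\subsetneq V$. We will show that $\bigl(U(V''),U(V)\bigr)$ is $k(S)$–connected, which contradicts minimality.

Set $R=K(V)-K(V'')$, so that $U(V)=U(V'')-R$. It suffices to find an open set $N$, with $R\subset N\subset U(V'')$, such that $(N,N-R)$ is $k(S)$–connected.

*Case (a).* Let $V_\alpha\subset\mathcal M(S_\alpha)$ consist of the elements of $V$ which are disjoint from $\alpha$. It is admissible in $S_\alpha$.

No element $\mu$ of $V_\alpha$ fills in $S_\alpha$. Indeed, if $\mu$ filled a component adjacent to $\alpha$, then $\alpha$ would be a component of $\partial\mu$, contradicting the admissibility of $V''$. If it filled another component, then $S$ would be disconnected and $\mu$ would fill in $S$, contrary to our hypothesis.

Apply the induction hypothesis to $\varnothing\subset V_\alpha$. It shows that $\bigl(\mathcal{ML}(S_\alpha)-\{0\},U(V_\alpha)\bigr)$ is $k(S_\alpha)$–connected. Since $k(S_\alpha)\leq d(S_\alpha)-1$, the same holds for $\bigl(\mathcal{ML}(S_\alpha),U(V_\alpha)\bigr)$.

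In the coordinates (2),
$$R=K(V_\alpha)\times(0,\infty)\times\{0\}.$$
As $\alpha\notin V''$, the open set $U(V'')$ contains $\mathcal{ML}(S_\alpha)\times(0,\infty)\times\{0\}$. It therefore contains
$$N=\{(y,t,s);\ t>0,\ |s|<\varepsilon(y,t)\}$$
for some continuous function $\varepsilon>0$. Rescaling $s$, we obtain
$$(N,N-R)\cong\bigl(\mathcal{ML}(S_\alpha),U(V_\alpha)\bigr)\times(0,\infty)\times\bigl(\mathbb R^{e-1},\mathbb R^{e-1}-\{0\}\bigr).$$
This pair is $\bigl(k(S_\alpha)+e-1\bigr)$–connected, hence $k(S)$–connected by (3).

*Case (b).* Use the coordinates (2) for the curve $\beta$, and let $H$ be the ray $[0,\infty)\times\{0\}\subset\mathbb R^e$. Let $Z=\mathcal{ML}(S_\beta)-K(V'')$, and let $D=Z\cap K(V)$. The set $Z$ is open in $\mathcal{ML}(S_\beta)$, and $D$ is closed in $Z$.

No element of $R$ crosses $\beta$, and $\beta\in V''$. Therefore
$$R=D\times H\qquad\text{and}\qquad Z\times H\subset U(V'').$$
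For suitable continuous functions $\varepsilon_1,\varepsilon_2>0$, the open set
$$N=\{(y,t,s);\ y\in Z,\ t>-\varepsilon_1(y),\ |s|<\varepsilon_2(y,t)\}$$
is contained in $U(V'')$. Rescaling $s$ and the negative values of $t$, we obtain
$$(N,N-R)\cong(Z,Z-D)\times(\mathbb R^e,\mathbb R^e-H).$$
Since $\mathbb R^e-H$ is contractible, this pair is $j$–connected for every $j$. ∎

## 5. The connectivity of $\mathcal{EL}(S)$

From now on $S$ is connected, and $k=k(S)$. In this section we assume that $k\geq0$. Fix a complete metric $\delta\leq1$ on $\mathcal{EL}(S)$.

For $\lambda\in\mathcal{EL}(S)$ and $\varepsilon>0$, let $G(\lambda,\varepsilon)$ consist of the points of $\mathcal{PML}(S)$ which are strictly closer, in $\mathbb R^A$, to $C_\lambda$ than to the union of the $C_{\lambda'}$ with $\delta(\lambda,\lambda')\geq\varepsilon$. This set is open. It contains $C_\lambda$, by continuity of the projection to $\mathcal{EL}(S)$.

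A *patch* of center $\lambda$ and radius $\varepsilon$ is an admissible open set $U$ with $C_\lambda\subset U\subset G(\lambda,\varepsilon)$. Patches have the following two properties.

**(P1)** If two patches meet, the distance between their centers is less than the larger of their radii. Otherwise, a common point would be strictly closer to each of the two sets $C_\lambda$ than to the other.

**(P2)** Every open set containing $C_\lambda$ contains a patch of center $\lambda$ and of any prescribed radius. This follows from Lemma 8.

Note that $\mathcal{EL}(S)$ is not empty. If it were, Proposition 4 applied to $\varnothing\subset\mathcal M(S)$ would make the pair $(\mathcal{PML}(S),\varnothing)$ $0$–connected. Also, $\mathcal{PML}(S)$ is itself a patch of radius $2$, with any center.

**Lemma 11.** *Let $P$ be a locally finite simplicial complex of dimension at most $k$, and let $f\colon P\to\mathcal{PML}(S)$ be continuous. Suppose that $P$ is covered by open sets $P_a$, and that $f(P_a)$ lies in a patch of center $\lambda_a$ and radius $\varepsilon_a$. Then there is a continuous map $h\colon P\to\mathcal{EL}(S)$ such that every $x\in P$ belongs to some $P_a$ with $\delta(h(x),\lambda_a)\leq4\varepsilon_a$.*

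*Proof.* We construct triangulations $T_i$ of $P$ and maps $f_i\colon P\to\mathcal{PML}(S)$. Each vertex $v$ of $T_i$ will have a patch $U_v$, of center $\lambda_v$ and radius $\varepsilon_v$, which contains the image under $f_i$ of the closed star of $v$.

Start with $f_0=f$. Choose $T_0$ so that each closed star lies in some $P_a$, and use the corresponding patches.

Suppose that stage $i$ is constructed. For each vertex $v$ and each $\lambda$ with $C_\lambda\subset U_v$, choose a patch $U_{v,\lambda}\subset U_v$ of center $\lambda$ and radius $\varepsilon_v/2$. For each simplex $s$ of $T_i$, set
$$U_s=\bigcup_{v\in s}U_v,\qquad U'_s=\bigcup_{v\in s}\ \bigcup_\lambda U_{v,\lambda}.$$
These admissible open sets increase with $s$. The sets $U'_s\subset U_s$ contain the same ending laminations, so $(U_s,U'_s)$ is $k$–connected by Proposition 4. By induction over the skeleta, $f_i$ is therefore homotopic to a map $f_{i+1}$ with $f_{i+1}(s)\subset U'_s$ for every $s$, by a homotopy which keeps each $s$ in $U_s$.

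The intersections of the open star of $v$ with $f_{i+1}^{-1}(U_{v,\lambda})$, for all $v$ and $\lambda$, form an open cover of $P$. Choose $T_{i+1}$ so that the closed star of each of its vertices $w$ lies in one of these sets. Put $U_w=U_{v,\lambda}$, and call $v$ the parent of $w$. This completes stage $i+1$.

Let $\varepsilon(x)$ be the largest radius $\varepsilon_v$ among the vertices of $T_0$ whose closed star contains $x$. This function is locally bounded. Every vertex of $T_i$ whose closed star contains $x$ has radius at most $2^{-i}\varepsilon(x)$.

Let $v\in T_i$ and $w\in T_{i+1}$ be vertices whose closed stars contain $x$, and let $v'$ be the parent of $w$. The patch $U_{v'}$ meets both $U_v$ and $U_w$, so (P1) gives
$$\delta(\lambda_v,\lambda_w)\leq2^{1-i}\varepsilon(x).$$
By completeness there is a point $h(x)$ such that
$$\delta(h(x),\lambda_v)\leq2^{2-i}\varepsilon(x)$$
for every $i$ and every vertex $v$ of $T_i$ whose closed star contains $x$. This estimate shows that $h$ is continuous. For $i=0$, it gives the required bound. ∎

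**Theorem 12.** *For every connected surface $S$ with $k(S)\geq0$, the space $\mathcal{EL}(S)$ is $(k(S)-1)$–connected and locally $(k(S)-1)$–connected.*

*Proof.* Let $D$ be a closed Euclidean ball of dimension $j$, with $1\leq j\leq k$, and let $u\colon\partial D\to\mathcal{EL}(S)$ be continuous.

We first extend $u$ by a map to $\mathbb R^A$, using Dugundji's formula. Choose a locally finite partition of unity $\psi_b$ on the interior of $D$, with $\psi_b$ supported in a ball of center $x_b$ and radius $\frac12\operatorname{dist}(x_b,\partial D)$. Let $y_b\in\partial D$ be closest to $x_b$, pick $c_b\in C_{u(y_b)}$, and set $f_0=\sum_b\psi_bc_b$. By Proposition 5 and the convexity of $C_{u(y)}$, the map $f=f_0$ satisfies
$$\operatorname{dist}\bigl(f(x),C_{u(y)}\bigr)\to0\quad\text{as }x\to y\in\partial D.\tag{4}$$

Let $r$ be a retraction of a neighborhood of $\mathcal{PML}(S)$ onto $\mathcal{PML}(S)$. We use it to obtain a map $f$ from the interior of $D$ to a patch $U$, of center $\lambda$ and radius $\varepsilon$, such that (4) holds and $U$ contains every $C_{u(y)}$.

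For global connectivity, take $U=\mathcal{PML}(S)$. The map $r\circ f_0$ is defined near $\partial D$ and satisfies (4). It extends from a collar to the whole interior of $D$, because $\mathcal{PML}(S)$ is a sphere of dimension greater than $j-1$.

For local connectivity, fix $\lambda$ and $\varepsilon$, and take any patch $U$ with this center and radius. Choose an open convex neighborhood $B$ of $C_\lambda$ in the domain of $r$, with $r(B)\subset U$. By Proposition 5, the $\lambda'$ with $C_{\lambda'}\subset B$ form a neighborhood of $\lambda$. If $u$ takes its values there, then $f_0$ takes its values in $B$, and we set $f=r\circ f_0$.

In both cases, it remains to extend $u$ over $D$ within distance $5\varepsilon$ of $\lambda$.

For $x$ in the interior of $D$, consider the numbers $\eta$ such that $f(x)$ lies in a patch of radius $\eta$ centered at some $u(y)$ with $|x-y|\leq\eta$. Let $\eta(x)$ be their infimum. By (4) and (P2), $\eta(x)$ tends to $0$ as $x$ approaches $\partial D$.

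If $\eta(x)<\varepsilon$, assign to $x$ such a patch, of radius less than both $\varepsilon$ and $\eta(x)+\operatorname{dist}(x,\partial D)$. Otherwise assign to $x$ the patch $U$. Let $P_x$ be an open ball around $x$, of radius at most $\frac12\operatorname{dist}(x,\partial D)$, which $f$ sends into the assigned patch.

Lemma 11 gives a continuous map $h$ from the interior of $D$ to $\mathcal{EL}(S)$. Suppose that $z\in P_x$ tends to $y\in\partial D$. Then $x$ tends to $y$, the radius of its patch tends to $0$, and the center of its patch tends to $u(y)$. Thus $h$ extends $u$ continuously.

Finally, all the patches used have radius at most $\varepsilon$. Their centers are within $\varepsilon$ of $\lambda$, because $C_{u(y)}\subset G(\lambda,\varepsilon)$. The image of $h$ is therefore within $5\varepsilon$ of $\lambda$. ∎

## 6. A reflection of $N_{g,p}$

We now show that Theorem 12 is sharp for $S=N_{g,p}$, where $k=g+p-4$.

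Remove from the round sphere $g+p$ disjoint round discs centered on the equator, and identify antipodal points on $g$ of the resulting circles. This produces $S$. The reflection across the equator induces an involution $\rho$ of $S$, and we choose the hyperbolic metric so that $\rho$ is an isometry.

**Lemma 13.** *No ending lamination is invariant under $\rho$.*

*Proof.* The fixed set of $\rho$ contains a geodesic $\gamma$, which is either closed or an arc perpendicular to $\partial S$ at both ends. Every ending lamination $\lambda$ crosses $\gamma$. In the second case this holds because $\gamma$ enters a crown through its closed boundary. By minimality, each leaf of $\lambda$ crosses $\gamma$ infinitely often.

Suppose that $\rho(\lambda)=\lambda$, and parametrize a leaf $l$ by arc length. If $l(t_0)\in\gamma$, then $\rho(l)$ is a leaf through the same point, so $\rho(l(t))=l(2t_0-t)$ for every $t$. Two distinct such values of $t_0$ make $l$ periodic. But an ending lamination has no closed leaf. ∎

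**Lemma 14.** *There is a continuous map $\Theta\colon\mathcal{ML}(S)\to\mathbb R^{k+1}$ with $\Theta\circ\rho=-\Theta$, which vanishes only at $\rho$–invariant measured laminations.*

*Proof.* Give the interior of the orientation cover $\widetilde S$ the structure of a punctured Riemann surface, on which the deck involution and the lifts of $\rho$ act holomorphically or antiholomorphically.

By the Hubbard–Masur theorem [12, 9], taking horizontal foliations is a homeomorphism from the space of integrable holomorphic quadratic differentials to $\mathcal{ML}(\widetilde S)$. In these coordinates, our symmetries act by real linear maps. Thus $\mathcal{ML}(S)$, which is the fixed set of the deck involution, becomes a real vector space of dimension $d(S)$ on which $\rho$ acts linearly.

The holed sphere has a pants decomposition by $g+p-3$ round circles perpendicular to the equator. Together with the $g$ one-sided curves created by the identifications, these form a multicurve with $m(S)$ components, each invariant under $\rho$. The fixed subspace of $\rho$ therefore has dimension at least $m(S)$.

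The $(-1)$–eigenspace consequently has dimension at most $d(S)-m(S)=k+1$. Let $\Theta$ be the projection to this eigenspace, followed by a linear embedding in $\mathbb R^{k+1}$. ∎

*Proof of Theorem 1.* By Section 5, it remains to show that $\mathcal{EL}(S)$ is not $k$–connected. Suppose that it is. Extending over one hemisphere at a time, we obtain a continuous map
$$u\colon\mathbb S^{k+1}\to\mathcal{EL}(S)\quad\text{with}\quad u(-y)=\rho(u(y)).$$

Choose the set $A$ to be $\rho$–invariant, so that $\rho$ acts linearly on $\mathbb R^A$. Extend $\Theta$ from $\mathcal{PML}(S)$ to $\mathbb R^A$, and replace it by $\frac12(\Theta-\Theta\circ\rho)$.

The union of the sets $C_{u(y)}$ is compact by Proposition 5, and $\Theta$ has no zero on it by Lemmas 13 and 14. Hence $\Theta$ has no zero on its $\eta$–neighborhood, for some $\eta>0$.

Take a triangulation of $\mathbb S^{k+1}$ which is invariant under the antipodal map. For each vertex $v$ choose $f(v)\in C_{u(v)}$, with $f(-v)=\rho(f(v))$, and extend $f$ linearly over the simplices.

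If the triangulation is fine enough, Proposition 5 shows that the vertices of each simplex are sent into the $\eta$–neighborhood of a single set $C_{u(y)}$. By convexity, so is the whole simplex. Then $\Theta\circ f\colon\mathbb S^{k+1}\to\mathbb R^{k+1}$ is an odd map with no zero, which contradicts the Borsuk–Ulam theorem. ∎

**Corollary 15.** *If $g+p\geq4$, then $\mathcal{EL}(N_{g,p})$ has dimension at least $g+p-4$.*

*Proof.* For $k=0$, this says that the space is non-empty. Let $k\geq1$. A metric space of dimension at most $k-1$ which is $(k-1)$–connected and locally $(k-1)$–connected is an absolute retract [5], and hence contractible. Theorem 1 excludes this. ∎

## 7. Closed surfaces of even genus

Let $g\geq4$ be even. Mark $g$ points in the projective plane $\mathbb{RP}^2$, and identify their complement with the interior of $N_{1,g}$. Its fundamental group is
$$\langle a,c_1,\dots,c_g\mid a^2c_1\cdots c_g=1\rangle .$$
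Since $g$ is even, there is a homomorphism to $\mathbb Z/2$ which is non-trivial on every $c_i$. It defines a double cover of $\mathbb{RP}^2$, branched over all the marked points.

The total space has Euler characteristic $2-g$. It is non-orientable, because our homomorphism is not the orientation character. We have thus constructed a branched cover
$$q\colon N_g\to\mathbb{RP}^2 .$$

**Proposition 16.** *The cover $q$ induces an embedding of $\mathcal{EL}(N_{1,g})$ in $\mathcal{EL}(N_g)$.*

*Proof.* We use the correspondence between measured laminations and measured foliations [16]. On $\mathbb{RP}^2$, foliations may have singularities with one or two prongs at the marked points. Since every marked point is a branch point, their lifts to $N_g$ have no one-pronged singularity. Lifting therefore defines a map
$$q^*\colon\mathcal{ML}(N_{1,g})\to\mathcal{ML}(N_g).$$

The cover $q$ lifts to a branched cover between the orientation covers, which we can take to be holomorphic. In Hubbard–Masur coordinates, $q^*$ is the pullback of quadratic differentials. It is consequently continuous and injective, and it induces an embedding of $\mathcal{PML}(N_{1,g})$ in $\mathcal{PML}(N_g)$.

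For a foliation $F$, let $\Gamma(F)$ be the union of its closed leaves and of the leaf segments joining singular or marked points. Then $F$ corresponds to an ending lamination exactly when $\Gamma(F)$ contains no circle and no path between distinct marked points.

Up to isolated points, $\Gamma(q^*F)$ is the preimage of $\Gamma(F)$. The preimage of a tree containing at most one marked point is a union of disjoint trees. The preimage of a circle, or of a path between distinct marked points, contains a circle. Hence $F$ corresponds to an ending lamination if and only if $q^*F$ does.

Let $F$ and $F'$ correspond to ending laminations. If these laminations are equal, then $F$ and $F'$ are topologically equivalent up to isotopy and Whitehead moves, and so are their lifts. If the laminations are distinct, then on the orientation cover $F$ and $F'$ are the horizontal and vertical foliations of a quadratic differential [9]. Pulling it back shows that $q^*F$ and $q^*F'$ have positive intersection number, so their supports are distinct.

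Thus $q^*$ induces a continuous injection $\mathcal{EL}(N_{1,g})\to\mathcal{EL}(N_g)$. At the level of the sets $\bigcup_\lambda C_\lambda$, the map $q^*$ is a closed embedding. By Proposition 5, the induced injection is closed as well. ∎

*Proof of Theorem 3.* By Corollary 15, the space $\mathcal{EL}(N_{1,g})$ has dimension at least $g-3$. By Proposition 16, so does $\mathcal{EL}(N_g)$. By Theorem 1, $\mathcal{EL}(N_g)$ is not $(g-4)$–connected.

The Nöbeling space of dimension $n$ is $(n-1)$–connected. If it were homeomorphic to $\mathcal{EL}(N_g)$, we would have both $n\geq g-3$ and $n\leq g-4$. ∎

The proof rests on the inequality $k(N_{1,g})>k(N_g)$: passing to the quotient increases the connectivity. For the hyperelliptic quotient of a closed orientable surface of genus $g\geq 2$, the corresponding numbers satisfy $2g-2\leq3g-4$, and no contradiction arises.

## 8. Small surfaces

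*Proof of Corollary 2.* If $g+p=3$, then $k+1=0$. Lemma 14 then says that every measured lamination is invariant under $\rho$, and Lemma 13 shows that $\mathcal{EL}(N_{g,p})$ is empty. For $N_{1,2}$ and $N_{2,1}$, this also follows from the description of all geodesic laminations in [1, Section 9].

If $g+p=4$, then $\Theta$ is real-valued. It does not vanish on the convex set $C_\lambda$, so it has constant sign there. This sign defines a continuous function on $\mathcal{EL}(N_{g,p})$, which takes opposite values at $\lambda$ and $\rho(\lambda)$. The space is non-empty, so it is disconnected.

The remaining statements follow from Theorem 1. ∎

The disconnected cases are therefore $N_{1,3}$, $N_{2,2}$, $N_{3,1}$ and $N_4$. The space $\mathcal{EL}(N_4)$ contains a copy of $\mathcal{EL}(N_{1,4})$, which by Theorem 1 is path connected and not simply connected. In particular, $\mathcal{EL}(N_4)$ is not totally disconnected.

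## References

[1] F Bonahon, X Zhu, *The metric space of geodesic laminations on a surface II: small surfaces*, Geom. Topol. Monogr. 7 (2004) 509–547.

[2] R D Canary, D B A Epstein, P Green, *Notes on notes of Thurston*, London Math. Soc. Lecture Note Ser. 111 (1987) 3–92.

[3] A J Casson, S A Bleiler, *Automorphisms of surfaces after Nielsen and Thurston*, Cambridge University Press (1988).

[4] C Danthony, A Nogueira, *Measured foliations on nonorientable surfaces*, Ann. Sci. École Norm. Sup. 23 (1990) 469–494.

[5] J Dugundji, *Absolute neighborhood retracts and local connectedness in arbitrary metric spaces*, Compositio Math. 13 (1958) 229–246.

[6] V Erlandsson, M Gendulphe, I Pasquinelli, J Souto, *Mapping class group orbit closures for non-orientable surfaces*, arXiv:2110.02644.

[7] D Gabai, *Almost filling laminations and the connectivity of ending lamination space*, Geom. Topol. 13 (2009) 1017–1041.

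[8] D Gabai, *On the topology of ending lamination space*, Geom. Topol. 18 (2014) 2683–2745.

[9] F P Gardiner, H Masur, *Extremal length geometry of Teichmüller space*, Complex Variables Theory Appl. 16 (1991) 209–237.

[10] U Hamenstädt, *An EZ-structure for the mapping class group*, arXiv:2505.18808.

[11] S Hensel, P Przytycki, *The ending lamination space of the five-punctured sphere is the Nöbeling curve*, J. London Math. Soc. 84 (2011) 103–119.

[12] J Hubbard, H Masur, *Quadratic differentials and foliations*, Acta Math. 142 (1979) 221–274.

[13] S Khan, *The limit set of non-orientable mapping class groups*, arXiv:2110.00037.

[14] E Klarreich, *The boundary at infinity of the curve complex and the relative Teichmüller space*, preprint (1999).

[15] C J Leininger, S Schleimer, *Connectivity of the space of ending laminations*, Duke Math. J. 150 (2009) 533–575.

[16] G Levitt, *Foliations and laminations on hyperbolic surfaces*, Topology 22 (1983) 119–135.

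[17] E Michael, *Continuous selections II*, Ann. of Math. 64 (1956) 562–580.

[18] A Papadopoulos, R C Penner, *Hyperbolic metrics, measured foliations and pants decompositions for non-orientable surfaces*, Asian J. Math. 20 (2016) 157–182.

[19] R C Penner, J L Harer, *Combinatorics of train tracks*, Annals of Mathematics Studies 125, Princeton University Press (1992).

[20] B Szepietowski, *A note on the curve complex of the 3-holed projective plane*, Math. Commun. 25 (2020).

[21] X Zhu, F Bonahon, *The metric space of geodesic laminations on a surface: I*, Geom. Topol. 8 (2004) 539–564.
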